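\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\title{Explicit presentations of fabulous pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pro-$p$ group is fabulous if it is mild and quadratic and all of its open
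subgroups have finite abelianization. Such groups arise as tamely ramified
Galois groups, and Labute asked for an example with an explicit presentation.
For every odd prime $p$, we write down a finitely presented discrete group with
Kazhdan's property (T) whose pro-$p$ completion is fabulous.

We also give a closed formula for fabulous groups of Koch type. One of them has
four generators, and another maps onto an open subgroup of $\SL_3(\Z_p)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. Let $G$ be a finitely presented pro-$p$ group, and write
$H^i(G)$ for $H^i(G,\F_p)$. The group $G$ is called
\begin{itemize}
\item \emph{fab} if every open subgroup has finite abelianization;
\item \emph{quadratic} if the cup product $H^1(G)\otimes H^1(G)\to H^2(G)$ is surjective;
\item \emph{mild} if it has a presentation whose relators have strongly free initial
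forms, in the sense of \cite{La06}.
\end{itemize}
Mild groups have cohomological dimension $2$. Labute \cite{La08} calls $G$
\emph{fabulous} if it has all three properties.

The motivating example is the Galois group $G_S(p)$ of the maximal $p$-extension of
$\Q$ unramified outside a finite set $S$ of primes different from $p$. It is fab by
class field theory, and it is mild and quadratic for many $S$ \cite{La06,Sc07}. The
tame Fontaine--Mazur conjecture predicts that it has no infinite $p$-adic analytic
quotient. The computations which prove mildness determine only the first terms of the
relators. The same is true of the later arithmetic examples of mild fab groups
\cite{Ga13,Vo26}.

The problem of finding one fabulous group with an explicit presentation is posed in
\cite{La08}. The lack of an algebraic construction is noted again in \cite{La13} and
\cite[\S5]{Ga13}. The difficulty is that mildness depends only on the initial forms of
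the relators, while the fab property depends on the whole relators. The familiar
explicit fab groups do not help. Infinite $p$-adic analytic fab groups have dimension
at least $3$. The pro-$p$ completions of the Golod--Shafarevich groups with property
(T) found by Ershov \cite{Er08} and Ershov--Jaikin-Zapirain \cite{EJ10} contain
elements of order $p$. So neither kind has cohomological dimension $2$.

We solve Labute's problem for every odd $p$.

\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $n\ge 50$ be an even integer. Let $\Gamma$ be the discrete group with $d$
generators and $r$ relators constructed from $(p,n)$ in Definition \ref{def:Gamma},
and let $G$ be its pro-$p$ completion. Then $\Gamma$ has property \textup{(T)} and $G$
is fabulous.

Moreover $\dim H^1(G)=d$, $\dim H^2(G)=r$, and $r\le d^{(n+1)/(n-1)}$.
\end{mainthm}

\noindent\textbf{Remark.}
The relators of $\Gamma$ are finite words, produced by a recursion and by linear
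algebra over $\F_p$. No random choice or limit is involved. The number $d$ is enormous,
and we have not tried to reduce it.

\subsection{Overview of the method and comparison with \cite{Er08,EJ10}}

In \cite{Er08,EJ10}, property (T) is deduced from the position of finite subgroups.
A mild group has no torsion, so we need a proof of property (T) which still works after
every relator has been multiplied by a commutator. There are four steps:
\begin{itemize}
\item[(Step 1)] construct a small family of long words along which every almost
harmonic Hilbert cocycle is large;
\item[(Step 2)] construct relators which force these words to be small, even if the
relators hold only up to a bounded error;
\item[(Step 3)] place a copy of these relators on many lines of an affine space over a
finite field, using polynomials of low degree to keep $H^1$ large;
\item[(Step 4)] use the permitted error to insert commutators, so that the cup product
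criterion for mildness applies.
\end{itemize}

Several ideas are borrowed. Comparing the growth of a harmonic map along a random walk
with the shortcuts given by relators goes back to Gromov and Silberman
\cite{Gr03,Si03}. The words in (Step 1) come from the generator of
Impagliazzo--Nisan--Wigderson \cite{INW94}, or derandomized squaring \cite{RV05},
with a standard small-bias set as in \cite{AGHP92}. Restricting polynomials to lines in
few directions is familiar from low degree testing \cite{BSVW03}. We obtain property
(T) in the form $\Delta^2\ge\epsilon\Delta$, as in \cite{Oz16}. The criterion in
(Step 4) is due to Labute and Schmidt.

\subsection{Groups of Koch type}

A pro-$p$ presentation is of \emph{Koch type} if it has the shape
\[
\langle x_1,\dots,x_d\mid y_ix_iy_i^{-1}=x_i^{\ell_i},\ 1\le i\le d\rangle,
\]
where the $\ell_i>1$ are integers congruent to $1$ mod $p$. The groups $G_S(p)$ have
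such presentations \cite[Chapter 11]{Ko02}. By a separate argument of Liouville type,
we give explicit fabulous groups of this shape. Here the $y_i$ are convergent infinite
products.

\begin{mainthm}[Theorem \ref{thm:koch}, Corollary \ref{cor:koch}]\label{thm:B}
Formula \eqref{eq:y} gives a fabulous group of Koch type on $4$ generators. It also
gives a fabulous group of Koch type which maps onto an open subgroup of $\SL_3(\Z_p)$.
\end{mainthm}

So the tame Fontaine--Mazur conjecture for a group $G_S(p)$ does not follow formally
from its being fabulous and of Koch type. For random models of Galois groups, which
are the closest antecedent of this construction, see \cite{BE11}, and see \cite{SZ26}
for the fab property in a model of this kind.

\begin{example}[$d=4$]\label{ex:four}
For $l=1,2,\dots$ in turn, list lexicographically all pairs $(i,u)$ with $i\in\Z/4$ and
$u$ a reduced word of length at most $l$ in $x_1,\dots,x_4$. Call the resulting
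sequence $(i_n,u_n)_{n\ge1}$. The pro-$p$ group with the four relations
\[
\tilde y_ix_i\tilde y_i^{-1}=x_i^{1+p},\qquad
\tilde y_i=x_{i+1}\prod_{n:\,i_n=i}u_n^{p^{n!}}\qquad(i\in\Z/4)
\]
is fabulous.
\end{example}

We do not know a fabulous group with as many relators as generators in which the
relators are finite words.

\subsection{Organization}

Section \ref{sec:mild} recalls the criterion for mildness. Section \ref{sec:koch}
proves Theorem \ref{thm:B} and is not used afterwards. Sections \ref{sec:cocycle} and
\ref{sec:test} carry out (Step 1) and (Step 2). Theorem \ref{thm:A} is proved in
Section \ref{sec:main}. The numerical inequalities are checked in Appendix
\ref{sec:num}.

\section{Mildness via cup products}\label{sec:mild}

Vector spaces in this section are finite dimensional over $\F_p$. We put
$[g,g']=gg'g^{-1}g'^{-1}$.

\subsection{Standard words}

For a vector space $V$, let $H(V)$ be the set $V\times\Lambda^2V$ with the product
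\[
(v,z)(v',z')=(v+v',\ z+z'+\tfrac12v\wedge v').
\]
This group is killed by $p$ and is functorial in $V$. We have
$[(v,z),(v',z')]=(0,v\wedge v')$.

\begin{defn}\label{def:standard}
Let $v_1,\dots,v_l$ be a basis of $V$, and let $g_i$ be a symbol standing for
$v_i\in V$, or for $(v_i,0)\in H(V)$. Each element of $V$, respectively $H(V)$, is the
value of a unique word
\[
g_1^{a_1}\cdots g_l^{a_l},\qquad\text{respectively}\qquad
g_1^{a_1}\cdots g_l^{a_l}\prod_{i<i'}[g_i,g_{i'}]^{a_{ii'}},
\]
with exponents in $\{0,\dots,p-1\}$ and commutators in lexicographic order. We call it
the \emph{standard word} of the element. Its length is at most $2pl^2$.
\end{defn}

\subsection{The cup product criterion}\label{ss:criterion}

\begin{thm}[Labute \cite{La06}, Schmidt {\cite[\S5]{Sc07}}]\label{thm:LS}
Let $G$ be a finitely presented pro-$p$ group with $H^2(G)\ne0$. Assume
$H^1(G)=U\oplus V$, the cup product vanishes on $V\otimes V$, and it maps $U\otimes V$
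onto $H^2(G)$. Then $G$ is mild.
\end{thm}

Let $A$ and $B$ be vector spaces with chosen bases, and let $\widehat F$ be the free
pro-$p$ group on the union of the two bases. Map $\widehat F$ to $H(A\oplus B)$ by
sending each basis vector $v$ to $(v,0)$. An element $R$ of the Frattini subgroup is
sent to an element
\[
\bar R\in\Lambda^2(A\oplus B)=\Lambda^2A\oplus(A\otimes B)\oplus\Lambda^2B.
\]
Write $\mu(R)\in A\otimes B$ and $\beta(R)\in\Lambda^2B$ for the last two components.
Both are homomorphisms on the Frattini subgroup.

\begin{cor}\label{cor:mild}
Let $R_1,\dots,R_r$, $r\ge1$, lie in the Frattini subgroup of $\widehat F$. Assume that
all $\beta(R_i)$ vanish and that the $\mu(R_i)$ are linearly independent. Then
$G=\widehat F/(R_1,\dots,R_r)$ is mild and quadratic, $H^1(G)=A^*\oplus B^*$, and
$\dim H^2(G)=r$.
\end{cor}

\begin{proof}
Let $N$ be the kernel of $\widehat F\to G$. It lies in the Frattini subgroup, so
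$H^1(G)=A^*\oplus B^*$ and $H^2(G)^*=N/N^p[N,\widehat F]$. The map $R\mapsto\bar R$
factors through this quotient. Hence the $R_i$ form a basis of it. The resulting map
$H^2(G)^*\to\Lambda^2(A\oplus B)$ is, up to sign, the transpose of the cup product
\cite[(3.9.13)]{NSW08}. So $B^*\cup B^*=0$ and $A^*\otimes B^*\to H^2(G)$ is
surjective. Now apply Theorem \ref{thm:LS}.
\end{proof}

\section{Fab groups of Koch type}\label{sec:koch}

Let $F$ be the discrete free group on $x_1,\dots,x_d$, with pro-$p$ completion
$\widehat F$. Fix $y_1,\dots,y_d\in F$ and integers $\ell_i>1$ with
$\ell_i\equiv1$ mod $p$. Fix a normal subgroup $N\subset F$ such that
\begin{itemize}
\item $y_ix_iy_i^{-1}x_i^{-\ell_i}\in N$ for all $i$, and
\item every finite index subgroup of $F/N$ has finite abelianization.
\end{itemize}
The choice $N=F$ is always allowed.

\subsection{A Liouville argument}

For $l=1,2,\dots$ in turn, list lexicographically all pairs $(i,u)$ with
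$1\le i\le d$ and $u\in N$ of length at most $l$. This gives a sequence
$(i_n,u_n)_{n\ge1}$ in which each pair occurs infinitely often and $u_n$ has length at
most $n$. Put
\begin{equation}\label{eq:y}
\tilde y_i=y_i\prod_{n:\,i_n=i}u_n^{p^{n!}}\in\widehat F,
\end{equation}
with the factors in increasing order of $n$.

\begin{thm}\label{thm:koch}
The pro-$p$ group
$G=\langle x_1,\dots,x_d\mid\tilde y_ix_i\tilde y_i^{-1}=x_i^{\ell_i}\rangle$ is fab,
and it maps onto the pro-$p$ completion of $F/N$.
\end{thm}

\begin{proof}
The relators lie in the closure of $N$, which gives the second claim. For the first,
it is enough to show that $U^{\mathrm{ab}}$ is finite for each open normal subgroup
$U$. Put $P=G/U$ and $K=\ker(F\to P)$.

\smallskip
\textbf{The Fox matrix.}
Let $\partial:\widehat F\to\Z_p[P]^d$ be the continuous crossed homomorphism sending
$x_i$ to the $i$-th basis vector $e_i$. A word of length $l$ is sent to an integer
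vector with entries of absolute value at most $l$. The map $\partial$ identifies
$K^{\mathrm{ab}}\otimes\Q_p$ with
\[
M=\ker\bigl(\Q_p[P]^d\to\Q_p[P],\ e_i\mapsto x_i-1\bigr),
\]
the space of cycles in the Cayley graph of $P$; see \cite{Ly50}. Therefore
$U^{\mathrm{ab}}\otimes_{\Z_p}\Q_p=M/\Img\phi$, where $\phi$ is the endomorphism of the
left module $\Q_p[P]^d$ with
\[
\phi(e_i)=\partial(\tilde y_ix_i\tilde y_i^{-1}x_i^{-\ell_i})
=(1-x_i^{\ell_i})\,\partial\tilde y_i+\Bigl(\tilde y_i-\sum_{0\le l<\ell_i}x_i^l\Bigr)e_i .
\]
The vectors $\partial(u^{|P|})$, $u\in N$, span $M$, because $K/(K\cap N)$ has finite
abelianization. For $u\in N$ define
\[
\psi_{i,u}\Bigl(\sum_l a_le_l\Bigr)=|P|^{-1}a_i(1-x_i^{\ell_i})\,\tilde y_i\,\partial(u^{|P|}).
\]

Let $n$ be large. Truncating \eqref{eq:y} after the index $n$ does not change its image
in $P$. Let $\phi_n$ be defined like $\phi$, using the truncated products. Then
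$\phi_n\to\phi$ and
\[
\phi_n=\phi_{n-1}+p^{n!}\psi_{i_n,u_n}.
\]

\smallskip
\textbf{Ranks.}
We view these maps as matrices of size $d|P|$. Each $\phi_n$ is an integer matrix.
There is a constant $C$, independent of $n$, such that each minor of
$|P|(\phi_{n-1}+T\psi_{i_n,u_n})$ is a polynomial in $\Z[T]$ with coefficients bounded
by $p^{C(n-1)!}$. For large $n$, a non-zero polynomial of this kind cannot vanish at
$T=p^{n!}$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}\phi_n=\operatorname{rank}_{\Q(T)}(\phi_{n-1}+T\psi_{i_n,u_n})
\ge\operatorname{rank}\phi_{n-1}.
\end{equation}
So the rank of $\phi_n$ is eventually a constant $\rho$, and
$\operatorname{rank}\phi\le\rho$. A non-zero $\rho\times\rho$ minor of $\phi_n$ is an
integer bounded by $p^{Cn!}$, while $\phi\equiv\phi_n$ modulo $p^{(n+1)!}/|P|$. Thus
$\operatorname{rank}\phi=\rho$.

\smallskip
\textbf{Conclusion.}
Suppose $M\ne\Img\phi$. Choose a primitive central idempotent
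$\varepsilon\in\Q_p[P]$ with $\varepsilon(M/\Img\phi)\ne0$. The restriction of $\phi$
to $\varepsilon\Q_p[P]^d$ is an endomorphism which is not surjective. So it kills some
$a=\sum a_ie_i\ne0$.

Assume first that $a_i(1-x_i^{\ell_i})=0$ for all $i$. In $P$ the element $x_i$ is a
power of $x_i^{\ell_i}$, so $a_ix_i=a_i$ and
$0=\phi(a)=\sum a_i(\tilde y_i-\ell_i)e_i$. But $\tilde y_i-\ell_i$ is invertible in
$\Q_p[P]$, since $\ell_i$ is not a root of unity. This forces $a=0$, which is false.

Hence some $a_i(1-x_i^{\ell_i})\tilde y_i$ is a non-zero element of the simple algebra
$\varepsilon\Q_p[P]$. It does not annihilate $M/\Img\phi$. So there is $u\in N$ with
$\psi_{i,u}(a)\notin\Img\phi$. Write $\psi=\psi_{i,u}$, and choose
$b_1,\dots,b_\rho$ whose images form a basis of $\Img\phi$. The vectors
$(\phi+T\psi)b_l$ and $T^{-1}(\phi+T\psi)a=\psi(a)$ are independent at $T=0$. Thus
$\phi+T\psi$ has rank greater than $\rho$ over $\Q_p(T)$. By continuity so does
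$\phi_{n-1}+T\psi$, for all large $n$. Taking $n$ with $(i_n,u_n)=(i,u)$ contradicts
\eqref{eq:rank}.
\end{proof}

\subsection{Two examples}

\begin{cor}\label{cor:koch}
\textup{(1)} The group of Example \ref{ex:four} is fabulous.

\textup{(2)} There is a fabulous group of Koch type which maps onto an open subgroup
of $\SL_3(\Z_p)$.
\end{cor}

\begin{proof}
In the notation of Subsection \ref{ss:criterion}, the $i$-th relator of Theorem
\ref{thm:koch} has class $y_i\wedge x_i$, where elements are taken modulo the Frattini
subgroup.

(1) Take $N=F$, $A=\langle x_1,x_3\rangle$ and $B=\langle x_2,x_4\rangle$. The four
classes $x_{i+1}\wedge x_i$ form a basis of $A\otimes B$. Apply Corollary
\ref{cor:mild} and Theorem \ref{thm:koch}.

(2) Let $\ell\equiv1$ mod $p$ be a prime. The group $\SL_3(\Z[1/\ell])$ has property
(T), and its non-central normal subgroups have finite index \cite{BHV08,Ma91}. So the
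normal closure $\Lambda$ of $g=1+pE_{12}$ has finite index and has property (T). Its
closure in $\SL_3(\Z_p)$ is an open pro-$p$ subgroup.

The group $\Lambda$ is generated by finitely many conjugates $g_1,\dots,g_s$ of $g$,
with $s\ge2$. It contains $\operatorname{diag}(\ell^a,1,\ell^{-a})$ for some $a\ge1$,
and this matrix conjugates $g$ to $g^{\ell^a}$. Since $\Lambda$ is normal, there are
words $w_i$ such that $w_i(g_1,\dots,g_s)$ conjugates $g_i$ to $g_i^{\ell^a}$.

Take $d=2s$ and all $\ell_i=\ell^a$. Let $N$ be the kernel of the map $F\to\Lambda$
with $x_i\mapsto g_i$ and $x_{s+i}\mapsto1$ for $1\le i\le s$. Put
\[
y_i=w_i(x_1,\dots,x_s)\,x_{s+i},\qquad y_{s+i}=x_{i^+},
\]
where $i^+$ is the cyclic successor of $i$ in $\{1,\dots,s\}$. The hypotheses of
Theorem \ref{thm:koch} hold. Let $A$ be spanned by the first $s$ generators and $B$ by
the others. Then $\beta$ vanishes on the relators, and $\mu$ takes the independent
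values $-x_i\otimes x_{s+i}$ and $x_{i^+}\otimes x_{s+i}$. Corollary \ref{cor:mild}
applies.
\end{proof}

\section{Estimates for Hilbert cocycles}\label{sec:cocycle}

Let $k$ be a finite field with $q$ elements. We write $\Av$ for the average over a
finite set, and we use it to normalize all $L^2$-norms.

A \emph{cocycle} on a group $\Gamma$ is a map $c:\Gamma\to\cH$, where $\cH$ is a
unitary representation, such that $c(gg')=c(g)+g\,c(g')$. Given $c$, put
$|g|=\|c(g)\|$. Then
\[
|g^{-1}|=|g|,\qquad|gg'|\le|g|+|g'|,\qquad|g^{-1}g'|=\|c(g')-c(g)\|.
\]

\subsection{Two Fourier computations}

For $s\in k$, let $\theta(s)=(1,s,\dots,s^{l-1})\in k^l$. The dimension $l$ will be
clear from the context. For $f:k^l\to\cH$ put
\[
(P_sf)(z)=\Av_{t\in k}f(z+t\theta(s)),\qquad Mf=\Av_{s\in k}P_sf.
\]

\begin{lem}\label{lem:lines}
We have
\[
\langle Mf,f\rangle=\Av_s\|P_sf\|^2\le\|\Av f\|^2+\frac{l-1}q\|f\|^2,\qquad
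\|Mf\|\le\|\Av f\|+\frac{l-1}q\|f\|.
\]
\end{lem}

\begin{proof}
The characters of $k^l$ are the functions $z\mapsto\chi(\xi\cdot z)$, where
$\xi\in k^l$ and $\chi$ is a fixed non-trivial character of $k$. The operator $P_s$ is
the orthogonal projection onto the Fourier components with $\xi\cdot\theta(s)=0$. If
$\xi\ne0$, this equation has at most $l-1$ solutions $s$. So $M$ is the identity on
constants, and its eigenvalues on their orthogonal complement lie in $[0,(l-1)/q]$.
\end{proof}

\begin{lem}\label{lem:plane}
For $f:\F_p^2\to\cH$ and $\xi\in\F_p^2$, put
\[
D(\xi)^2=\Av_{z\in\F_p^2,\,\lambda\in\F_p}\|f(z+\lambda\xi)-f(z)\|^2.
\]
Then $D(1,1)^2\le D(1,0)^2+D(0,1)^2$.
\end{lem}

\begin{proof}
By Parseval's identity, $D(\xi)^2=2\sum_{\chi(\xi)\ne1}\|\hat f(\chi)\|^2$. A character
which is trivial on $(1,0)$ and $(0,1)$ is trivial on $(1,1)$.
\end{proof}

\subsection{Long words}

Call a map from a finite set to $\Gamma$ \emph{symmetric} if it takes the values $g$
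and $g^{-1}$ equally often, for every $g$.

\begin{defn}\label{def:long}
Let $w_0:k^2\to\Gamma$ be symmetric. Define $w_i:k^{2i+2}\to\Gamma$ by
\[
w_{i+1}(z,s,t)=w_i(z)^{-1}\,w_i(z+t\theta(s))\qquad(z\in k^{2i+2},\ s,t\in k).
\]
For a cocycle $c$, put $E_i=\Av_z|w_i(z)|^2$ and $\delta_i=\|\Av_zc(w_i(z))\|$.
\end{defn}

The involution $(z,s,t)\mapsto(z+t\theta(s),s,-t)$ inverts $w_{i+1}$. So every $w_i$ is
symmetric.

\begin{prop}\label{prop:long}
Let $m,L\ge1$ be integers with $2^L\le q/(16m)$ and $16L^2\le q$. If
$\delta_0^2\le mE_0/q$, then $E_L\ge2^{L-1}E_0$.
\end{prop}

\begin{proof}
Put $\lambda=2L/q$. Let $i<L$ and $f=c\circ w_i$. We have
\[
E_{i+1}=\Av\|f(z+t\theta(s))-f(z)\|^2=2E_i-2\langle Mf,f\rangle.
\]
Lemma \ref{lem:lines} gives
\begin{equation}\label{eq:energy}
2(E_i-\lambda E_i-\delta_i^2)\le E_{i+1}\le2E_i.
\end{equation}
In particular $E_i\le2^iE_0$. By the cocycle identity,
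\[
\Av\,c(w_{i+1})=\Av_z\,c(w_i(z)^{-1})+\Av_z\,w_i(z)^{-1}(Mf)(z).
\]
The first term has norm $\delta_i$ by symmetry, and the second has norm at most
$\|Mf\|$. So $\delta_{i+1}\le2\delta_i+\lambda\,2^{i/2}\sqrt{E_0}$. Since
$\sum_{i\ge0}2^{-1-i/2}<2$ and $2\lambda\le q^{-1/2}$, we obtain
\[
2^{-i}\delta_i\le\delta_0+2\lambda\sqrt{E_0}\le2\sqrt{mE_0/q}.
\]
Now divide \eqref{eq:energy} by $2^{i+1}$ and sum over $i<L$:
\[
2^{-L}E_L\ge E_0-L\lambda E_0-\sum_{i<L}2^i\,\frac{4mE_0}q
\ge\Bigl(1-\frac18-\frac14\Bigr)E_0.\qedhere
\]
\end{proof}

\section{A finite set of test words}\label{sec:test}

Fix an even integer $n\ge50$ for the rest of the paper. Put
\begin{gather*}
b=p^n,\qquad q=b^n,\qquad k=\F_q,\qquad m=2pn^3,\\
h=2q/b,\qquad h'=b^2,\qquad j=n^2mh,\qquad j'=n^2mh'.
\end{gather*}
Let $L$ be the largest integer with $2^L\le q/(16m)$. Note that $\F_b\subset k$,
$[k:\F_p]=n^2$ and $q\equiv1$ mod $4$. We show in Appendix \ref{sec:num} that
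\begin{itemize}
\item[(N1)] $L\ge1$ and $16L^2\le q$;
\item[(N2)] $4\le2pj'^2\le\sqrt{p^3j}$;
\item[(N3)] $225\,p^3j<q/(256m)$;
\item[(N4)] $2p^4j\,q^{2L+3}\le b^m$.
\end{itemize}
All choices of bases, orderings and injections below are arbitrary. They can be made
lexicographically once a basis of $k$ is fixed.

\subsection{Shortening a word}

For $t\in k$, put $\nu(t)=(t^i)_{0\le i<mh}$ and $\nu'(t)=(t^i)_{0\le i<mh'}$. Let
$A_0$ and $B_0$ be the $\F_p$-spans of the $\nu(t)$ and of the $\nu'(t)$. Then
$\dim A_0\le j$ and $\dim B_0\le j'$.

Let $\cF$ be the free group on symbols $X_t,Y_t$ $(t\in k)$. Define
\[
\pi:\cF\to A_0\times H(B_0),\qquad
X_t\mapsto\nu(t)\in A_0,\qquad Y_t\mapsto(\nu'(t),0)\in H(B_0).
\]
Choose a basis $\nu(t_1),\dots,\nu(t_J)$ of $A_0$, and a basis of $B_0$ among the
$\nu'(t)$. Write $X(a)$ for the standard word of $a\in A_0$ in the letters $X_{t_i}$.
Write $Y(g)$ for the standard word of $g\in H(B_0)$ in the chosen letters $Y_t$.

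For $a,a'\in A_0$, put
\[
\cT(a,a')=\{X(u)^{-1}X(u')X(u'-u)^{-1}:\ u,u'\in\F_pa+\F_pa'\}.
\]
Let $2^l$ be the least power of $2$ which is at least $J$. The \emph{dyadic intervals}
are the sets obtained from $\{1,\dots,2^l\}$ by repeated halving, including the whole
set. For $a=\sum a_i\nu(t_i)$ and a dyadic interval $I$, put
$a_I=\sum_{i\in I,\,i\le J}a_i\nu(t_i)$.

\begin{defn}
Let $w\in\cF$ with $\pi(w)=(a,g)$. Define
\[
\cW(w)=\{w\,Y(g)^{-1}X(a)^{-1}\}\cup\bigcup_I\cT(a_{I'},a_{I''}).
\]
Here $I$ runs over the dyadic intervals with more than one element, and $I',I''$ are
the two halves of $I$.
\end{defn}

This is a subset of $\ker\pi$, with at most $1+(2^l-1)p^4\le2p^4j$ elements.

\begin{prop}\label{prop:short}
Let $c$ be a cocycle on $\cF$ with $|X_t|,|Y_t|\le1$ for all $t$. If $|W|\le4$ for all
$W\in\cW(w)$, then $|w|^2\le225\,p^3j$.
\end{prop}

\begin{proof}
For $u\in A_0$, put $\Psi(u)=(\Av_{\lambda\in\F_p}|X(\lambda u)|^2)^{1/2}$. Fix a
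dyadic interval $I$ with halves $I',I''$, and apply Lemma \ref{lem:plane} to
\[
f(z_1,z_2)=c\bigl(X(z_1a_{I'}+z_2a_{I''})\bigr).
\]
For $u,u'\in\F_pa_{I'}+\F_pa_{I''}$, the numbers $\|c(X(u'))-c(X(u))\|$ and
$|X(u'-u)|$ differ by at most $4$, by the hypothesis on $\cT(a_{I'},a_{I''})$. So
$D(\xi)$ and $\Psi(\xi_1a_{I'}+\xi_2a_{I''})$ differ by at most $4$. Therefore
\[
\Psi(a_I)\le4+\bigl((\Psi(a_{I'})+4)^2+(\Psi(a_{I''})+4)^2\bigr)^{1/2}.
\]

Let $\Psi_i$ be the maximum of $\Psi(a_I)$ over dyadic intervals of size $2^i$. Then
$\Psi_0\le p$ and $\Psi_{i+1}\le4+\sqrt2(\Psi_i+4)$. As $28\le20\sqrt2$, this gives
$\Psi_{i+1}+24\le\sqrt2(\Psi_i+24)$. Hence
\[
\Psi(a)\le2^{l/2}(p+24)\le9p\sqrt{2j},\qquad
|X(a)|\le\sqrt p\,\Psi(a)\le13\sqrt{p^3j}.
\]
Counting letters gives $|Y(g)|\le2pj'^2$. By (N2),
\[
|w|\le4+|X(a)|+|Y(g)|\le15\sqrt{p^3j}.\qedhere
\]
\end{proof}

\subsection{The test words}

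Enumerate the four cosets of $(k^\times)^4$ in $k^\times$. For $t,u\in k$, let
$w_0(t,u)$ be $X_t$, $X_t^{-1}$, $Y_t$ or $Y_t^{-1}$ according to the coset of $u$, and
let $w_0(t,0)=1$. This map is symmetric, so Definition \ref{def:long} gives words
$w_i(z)\in\cF$. Put
\[
\cW=\bigcup_{z\in k^{2L+2}}\cW(w_L(z))\subset\ker\pi.
\]
By (N4),
\begin{equation}\label{eq:count}
q\cdot\#\cW\le b^m.
\end{equation}

\begin{thm}\label{thm:test}
Let $c$ be a cocycle on $\cF$. Assume
\begin{itemize}
\item[{[1]}] $|X_t|$ and $|Y_t|$ do not depend on $t$, and the larger of the two is $1$;
\item[{[2]}] $|W|\le4$ for all $W\in\cW$.
\end{itemize}
Then $\delta_0^2>mE_0/q$.
\end{thm}

\begin{proof}
By [1], $E_0=\frac{q-1}{2q}(|X_t|^2+|Y_t|^2)\ge\frac14$. Suppose
$\delta_0^2\le mE_0/q$. Since $2^L>q/(32m)$, Proposition \ref{prop:long} and (N1) give
$E_L\ge q/(256m)$. Proposition \ref{prop:short}, applied to each $w_L(z)$, gives
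$E_L\le225\,p^3j$. This contradicts (N3).
\end{proof}

\section{The existence of fabulous groups with a dense Kazhdan subgroup}\label{sec:main}

The notation of Section \ref{sec:test} remains in force.

\subsection{The generators}

For $\omega\in k^m$, consider the vectors of monomials
\[
v(\omega)=(\omega^\alpha)_{\alpha\in\{0,\dots,h-1\}^m},\qquad
v'(\omega)=(\omega^\alpha)_{\alpha\in\{0,\dots,h'-1\}^m}.
\]
Let $A$ and $B$ be the $\F_p$-spans of the $v(\omega)$ and of the $v'(\omega)$. Since
$h\le q$, the monomials occurring in $v$ are linearly independent functions on $k^m$.
So $\dim A\ge h^m$.

Choose a basis of $A$ among the $v(\omega)$ and a basis of $B$ among the $v'(\omega)$.
Let $F$ be the discrete free group on the union of these bases. Its rank is
$d=\dim A+\dim B$. Let $x(\omega)\in F$ be the standard word of $v(\omega)\in A$, and
let $y(\omega)\in F$ be the standard word of $(v'(\omega),0)\in H(B)$. The free
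generators of $F$ occur among these words.

There is a homomorphism $\Pi:F\to A\times H(B)$ sending $x(\omega)$ to $v(\omega)\in A$
and $y(\omega)$ to $(v'(\omega),0)\in H(B)$. In the notation of Subsection
\ref{ss:criterion}, $\ker\Pi$ lies in the Frattini subgroup of $\widehat F$, and
$\beta$ vanishes on it.

For $\omega\in k^m$ and $s\in k$, define
\[
\sigma_{\omega,s}:\cF\to F,\qquad
X_t\mapsto x(\omega+t\theta(s)),\qquad Y_t\mapsto y(\omega+t\theta(s)).
\]

\begin{lem}\label{lem:kernel}
We have $\sigma_{\omega,s}(\ker\pi)\subset\ker\Pi$.
\end{lem}

\begin{proof}
Each coordinate of $v(\omega+t\theta(s))$ is a polynomial in $t$ of degree less than
$mh$. So there is a linear map $A_0\to A$ sending $\nu(t)$ to $v(\omega+t\theta(s))$
for all $t$. There is a similar map $B_0\to B$. Together they induce
$A_0\times H(B_0)\to A\times H(B)$, and its composite with $\pi$ is
$\Pi\circ\sigma_{\omega,s}$.
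\end{proof}

Write $\omega^{(b)}$ for the coordinatewise $b$-th power of $\omega$.

\begin{lem}\label{lem:indep}
The vectors $v(\omega^{(b)}+\tau)\otimes v'(\omega)$, for $\omega\in k^m$ and
$\tau\in\F_b^m$, are linearly independent in $A\otimes_{\F_p}B$.
\end{lem}

\begin{proof}
Let $T=\{(y^b+\tau,y):y\in k,\ \tau\in\F_b\}\subset k^2$. It is enough to prove that
the images of our vectors in $k^{h^m}\otimes_kk^{h'^m}$ are independent over $k$. These
images are the evaluation vectors at the points of $T^m$. So, by taking tensor powers,
it is enough to show that every function $T\to k$ is given by a polynomial in $(x,y)$
with $\deg_x<h$ and $\deg_y<h'$.

The functions on $T$ are spanned by $y^{i_0+bi_1}\tau^l$ with $i_0,l<b$ and $i_1<q/b$.
Substitute $y^b=x-\tau$ and use $\tau^b=\tau$. It follows that they are spanned by
$y^{i_0}x^{i_1}\tau^l$, with the same bounds on the exponents. Finally substitute
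$\tau=x-y^b$. The result has $\deg_x<q/b+b\le h$ and $\deg_y\le b^2-1$.
\end{proof}

\subsection{The relators}

By \eqref{eq:count}, there is an injection $\tau:\cW\times k\to\F_b^m$. Number the
triples $(W,s,\omega)\in\cW\times k\times k^m$ from $1$ to $r$. To the $i$-th triple
attach the words
\[
S_i=\sigma_{\omega,s}(W),\qquad Z_i=\bigl[x(\omega^{(b)}+\tau(W,s)),\ y(\omega)\bigr].
\]
Both lie in $\ker\Pi$: for $S_i$ this is Lemma \ref{lem:kernel}, and for $Z_i$ it holds
because the two factors of $A\times H(B)$ commute. We have
$\mu(Z_i)=v(\omega^{(b)}+\tau(W,s))\otimes v'(\omega)$. By Lemma \ref{lem:indep}, the
$\mu(Z_i)$ are linearly independent.

\begin{defn}\label{def:Gamma}
Define $R_1,\dots,R_r$ successively. Put $R_i=S_iZ_i$ if $\mu(S_i)$ lies in the span of
\[
\mu(R_1),\dots,\mu(R_{i-1}),\ \mu(Z_{i+1}),\dots,\mu(Z_r),
\]
and put $R_i=S_i$ otherwise. Let $\Gamma$ be the quotient of $F$ by the normal closure
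of $R_1,\dots,R_r$.
\end{defn}

\begin{lem}\label{lem:relators}
All $\beta(R_i)$ vanish, and the $\mu(R_i)$ are linearly independent.
\end{lem}

\begin{proof}
The first claim holds because $R_i\in\ker\Pi$. Assume inductively that
$\mu(R_1),\dots,\mu(R_{i-1}),\mu(Z_i),\dots,\mu(Z_r)$ are independent. Then $\mu(Z_i)$
is outside the span in Definition \ref{def:Gamma}. In both cases of the definition,
$\mu(R_i)$ is outside it as well. So we may replace $\mu(Z_i)$ by $\mu(R_i)$.
\end{proof}

\subsection{A spectral inequality}

For $\omega\in k^m$ and $u\in k$, let $\gamma(\omega,u)\in\Gamma$ be $x(\omega)$,
$x(\omega)^{-1}$, $y(\omega)$, $y(\omega)^{-1}$ or $1$, by the rule used for $w_0$. Thus
$\gamma$ is symmetric, its values generate $\Gamma$, and in $\Gamma$ we have
\begin{equation}\label{eq:gamma}
\sigma_{\omega,s}(w_0(t,u))=\gamma(\omega+t\theta(s),u).
\end{equation}

\begin{prop}\label{prop:gap}
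Every cocycle $c:\Gamma\to\cH$ satisfies
\[
\|\Av\,c(\gamma)\|^2\ge\frac1q\,\Av\|c(\gamma)\|^2.
\]
\end{prop}

\begin{proof}
Put $\xi^2=\Av_\omega\|c(x(\omega))\|^2$ and $\eta^2=\Av_\omega\|c(y(\omega))\|^2$. We
may assume $c\ne0$, and rescale so that $\max(\xi,\eta)=1$.

Let $\cF$ act on $L^2(k^m\times k,\cH)$, using $\sigma_{\omega,s}$ on the component
$(\omega,s)$. Then
\[
\tilde c(g)(\omega,s)=c(\sigma_{\omega,s}(g))
\]
is a cocycle on $\cF$. We check the hypotheses of Theorem \ref{thm:test} for
$\tilde c$.

[1] For fixed $s$ and $t$, the map $\omega\mapsto\omega+t\theta(s)$ is a bijection. So
$|X_t|=\xi$ and $|Y_t|=\eta$.

[2] In $\Gamma$, each $S_i$ equals $1$ or $Z_i^{-1}$. Hence
\[
\|c(\sigma_{\omega,s}(W))\|\le2\|c(x(\omega^{(b)}+\tau(W,s)))\|+2\|c(y(\omega))\|.
\]
For fixed $W$ and $s$, the map $\omega\mapsto\omega^{(b)}+\tau(W,s)$ is a bijection of
$k^m$. Taking $L^2$-norms gives $|W|\le2\xi+2\eta\le4$.

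So $\delta_0^2>mE_0/q$ for $\tilde c$. By \eqref{eq:gamma}, $E_0=\Av\|c(\gamma)\|^2$.
Put $f(\omega)=\Av_uc(\gamma(\omega,u))$. Then $\|f\|^2\le E_0$, and the average of
$\tilde c(w_0)$ is the function $(\omega,s)\mapsto(P_sf)(\omega)$. Lemma
\ref{lem:lines} now gives
\[
\frac mqE_0<\delta_0^2=\Av_s\|P_sf\|^2\le\|\Av\,c(\gamma)\|^2+\frac{m-1}qE_0.\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The group $\Gamma$ has property \textup{(T)}, and its pro-$p$ completion $G$ is
fabulous. Moreover $\dim H^1(G)=d$, $\dim H^2(G)=r$, and $r\le d^{(n+1)/(n-1)}$.
\end{thm}

\begin{proof}
Let $\cH$ be a unitary representation of $\Gamma$ without non-zero invariant vectors.
Consider the operator $\Delta=1-\Av\,\gamma$ on $\cH$. It is self-adjoint because
$\gamma$ is symmetric. For $\zeta\in\cH$, the cocycle $c(g)=g\zeta-\zeta$ satisfies
\[
\Av\,c(\gamma)=-\Delta\zeta,\qquad\Av\|c(\gamma)\|^2=2\langle\Delta\zeta,\zeta\rangle.
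\]
So $\Delta\ge0$, and $\ker\Delta=0$ because the values of $\gamma$ generate $\Gamma$.
Proposition \ref{prop:gap} says that $\Delta^2\ge\frac2q\Delta$. Thus the spectrum of
$\Delta$ avoids the interval $(0,2/q)$, and hence $\Delta\ge2/q$. Every unit vector is
therefore moved by at least $2/\sqrt q$ by some value of $\gamma$. This is property (T).

Finite index subgroups of a group with property (T) have finite abelianization
\cite[Chapter 1]{BHV08}. Each open subgroup of $G$ contains a dense homomorphic image
of such a subgroup of $\Gamma$. So $G$ is fab.

By Lemma \ref{lem:relators} and Corollary \ref{cor:mild}, $G$ is mild and quadratic,
and its cohomology has the stated dimensions. Finally, \eqref{eq:count} gives
$r\le(bq)^m=b^{(n+1)m}$, while $d\ge h^m\ge b^{(n-1)m}$.
\end{proof}

\appendix

\section{Numerical estimates}\label{sec:num}

We verify (N1)--(N4). We have $3^{45}>10^{21}>460800\cdot50^8$, and
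$3^{n-5}/n^8$ increases for $n\ge50$. Since $p\ge3$, it follows that
\begin{equation}\label{eq:b}
b=p^n>460800\,p^5n^8=115200\,p^3n^2m^2.
\end{equation}

\smallskip
(N1) By \eqref{eq:b}, $q>32m$, so $L\ge1$. Also $L\le\log_2q$, and
$16(\log_2q)^2\le q$ for $q\ge2^{12}$.

\smallskip
(N2) The first inequality is clear. By \eqref{eq:b}, $n^2m\le b$, so $j'\le b^3$. Hence
\[
4p^2j'^4\le4p^2b^{12}\le2p^3b^{n-1}=p^3h\le p^3j.
\]

\smallskip
(N3) We have $225\cdot256\,mp^3j=115200\,p^3n^2m^2q/b$. This is less than $q$ by
\eqref{eq:b}.

\smallskip
(N4) By (N3), $2p^4j\le pq\le q^2$. Since $L\le\log_2q-4$, we have
\[
2L+5\le2\log_2q=2n^2\log_2p\le2pn^2=m/n.
\]
So $2p^4j\,q^{2L+3}\le q^{2L+5}\le q^{m/n}=b^m$.

\begin{thebibliography}{BSVW03}

\bibitem[AGHP92]{AGHP92}
N. Alon, O. Goldreich, J. H\aa stad and R. Peralta,
\emph{Simple constructions of almost $k$-wise independent random variables},
Random Structures Algorithms 3 (1992), 289--304.

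\bibitem[BHV08]{BHV08}
B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BSVW03]{BSVW03}
E. Ben-Sasson, M. Sudan, S. Vadhan and A. Wigderson,
\emph{Randomness-efficient low degree tests and short PCPs via epsilon-biased sets},
Proceedings of STOC 2003.

\bibitem[BE11]{BE11}
N. Boston and J. Ellenberg,
\emph{Random pro-$p$ groups, braid groups, and random tame Galois groups},
Groups Geom. Dyn. 5 (2011), 265--280.

\bibitem[Er08]{Er08}
M. Ershov, \emph{Golod--Shafarevich groups with property (T) and Kac--Moody groups},
Duke Math. J. 145 (2008), 309--339.

\bibitem[EJ10]{EJ10}
M. Ershov and A. Jaikin-Zapirain,
\emph{Property (T) for noncommutative universal lattices},
Invent. Math. 179 (2010), 303--347.

\bibitem[Ga13]{Ga13}
J. G\"artner, \emph{R\'edei symbols and arithmetical mild pro-$2$-groups},
arXiv:1303.2608.

\bibitem[Gr03]{Gr03}
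M. Gromov, \emph{Random walk in random groups},
Geom. Funct. Anal. 13 (2003), 73--146.

\bibitem[INW94]{INW94}
R. Impagliazzo, N. Nisan and A. Wigderson,
\emph{Pseudorandomness for network algorithms}, Proceedings of STOC 1994.

\bibitem[Ko02]{Ko02}
H. Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem[La06]{La06}
J. Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$},
J. Reine Angew. Math. 596 (2006), 155--182.

\bibitem[La08]{La08}
J. Labute, \emph{Fabulous pro-$p$-groups},
Ann. Sci. Math. Qu\'ebec 32 (2008), 189--197.

\bibitem[La13]{La13}
J. Labute, \emph{Linking numbers and the tame Fontaine--Mazur conjecture},
arXiv:1308.5920.

\bibitem[Ly50]{Ly50}
R. Lyndon, \emph{Cohomology theory of groups with a single defining relation},
Ann. of Math. 52 (1950), 650--665.

\bibitem[Ma91]{Ma91}
G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

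\bibitem[NSW08]{NSW08}
J. Neukirch, A. Schmidt and K. Wingberg,
\emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Oz16]{Oz16}
N. Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)},
J. Inst. Math. Jussieu 15 (2016), 85--90.

\bibitem[RV05]{RV05}
E. Rozenman and S. Vadhan, \emph{Derandomized squaring of graphs},
Proceedings of RANDOM 2005.

\bibitem[Sc07]{Sc07}
A. Schmidt, \emph{Rings of integers of type $K(\pi,1)$},
Doc. Math. 12 (2007), 441--471.

\bibitem[SZ26]{SZ26}
M. Shusterman and G. Zimmerman,
\emph{Properties of the Sawin--Wood model for unramified Galois groups of global fields},
arXiv:2611.33073.

\bibitem[Si03]{Si03}
L. Silberman, \emph{Addendum to ``Random walk in random groups'' by M. Gromov},
Geom. Funct. Anal. 13 (2003), 147--177.

\bibitem[Vo26]{Vo26}
D. Vogel, \emph{Mild $p$-class tower groups of imaginary quadratic fields},
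arXiv:2608.17072.

\end{thebibliography}

\end{document}
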